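\documentclass[prl,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Av}{\mathop{\rm Av}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sE}{{\sf E}}
\begin{document}
\title{Ground-State Phase Boundaries of the Quantum Hopfield Model
at Small Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of the Hopfield model in a transverse field $\Delta$ is
studied without the replica method and without the static approximation.
When the load $\alpha$ (the number of stored patterns per neuron) is small,
we prove that the boundary of the paramagnetic phase lies at
$\Delta=1+2\sqrt\alpha-(4/\pi)\alpha^{3/4}+o(\alpha^{3/4})$. The third term
comes from the zero-point motion of soft modes. We also prove that the
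retrieval states become local minima of the energy at
$\Delta\simeq1-1.497\sqrt\alpha$ and global minima at
$\Delta\simeq1-2.207\sqrt\alpha$. All three lines differ at order
$\sqrt\alpha$ from those predicted by Nonomura and Nishimori and from
those of the classical model. Quantum and thermal fluctuations are therefore
not quantitatively interchangeable in this network.
\end{abstract}
\maketitle

Associative memory is one of the main meeting points of statistical
mechanics and the theory of neural networks. In the Hopfield
model~\cite{hop}, $p$ random patterns are stored in the couplings of $N$
Ising spins. The plane of the load $\alpha=p/N$ and the temperature $T$ is
divided into a paramagnetic phase, a spin-glass (SG) phase, and two retrieval
phases, in which the memories are local minima (R-II) or global minima (R-I)
of the free energy. The boundaries were calculated with replicas by Amit,
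Gutfreund and Sompolinsky~\cite{ags}, and the free energy has recently been
identified rigorously~\cite{ali}.

Nonomura and Nishimori~\cite{nn1,nn2} replaced thermal noise by a transverse
field $\Delta$. Within the replica-symmetric and static approximations, they
found a ground-state phase diagram almost identical to the classical one, with
$\Delta$ in place of $T$. The SG boundary was $1+\sqrt\alpha$, and the
boundary of the R-II phase was $1-1.95\sqrt\alpha$ near $\alpha=0$, both
exactly as in the classical model. The R-I phase began at
$1-2.0625\sqrt\alpha$. The same approximations were later used in the study
of quantum annealing~\cite{seki}. Okajima and Kabashima~\cite{ok} solved the
replica-symmetric equations at finite Trotter number, and argued that at fixed
$T>0$ the static approximation is accurate to leading order in $\alpha$.
Hara and Kabashima~\cite{hk} found numerically that it misses the critical
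field at $\alpha=2$. On the rigorous side, Shcherbina and Tirozzi~\cite{st}
showed that the free energy is within $O(\alpha^{1/3})$ of the Curie--Weiss
one, which is too coarse to resolve these lines. A general criterion of Manai
and Warzel~\cite{mw}, applied to this model, excludes order for
$\Delta>(1+\sqrt\alpha)^2$.

In this Letter we determine all three ground-state boundaries near
$\alpha=0$, with complete proofs. The SG boundary is obtained up to and
including its first quantum correction. The results are compared with the
earlier ones in Table~\ref{tab}.

We consider the Hamiltonian
\begin{equation}
 \cH=-\frac12\sum_{i,j}J_{ij}\sigma_i^z\sigma_j^z-\Delta\sum_i\sigma_i^x
    =-\frac N2|m|^2-\Delta\sum_i\sigma_i^x ,\qquad \Delta>0,
\end{equation}
where $J_{ij}=\xi_i\cdot\xi_j/N$, the vectors $\xi_i\in\{\pm1\}^p$ are
independent and uniform, and $m=\Av\xi_i\sigma_i^z$ is the vector of overlaps.
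Here $\Av=N^{-1}\sum_i$. Each pair is counted once, as in Ref.~\cite{nn2},
and the diagonal terms only add the constant $-p/2$. By the Perron--Frobenius
theorem the ground state $\psi$ is unique, positive in the $\sigma^z$ basis,
and even under the global spin flip. Its energy is $E_0$, its expectation is
$\langle\cdots\rangle$, and $\dav{\cdots}$ is the average over patterns. For
$v\in\mathbb R^N$ put $Z_v=v\cdot\sigma^z$ and $Y_v=v\cdot\sigma^y$. With
$x_i=\langle\sigma_i^x\rangle$, the commutation relations give
\begin{equation}\label{comm}
 (\cH-E_0)Z_v\psi=2i\Delta Y_v\psi,\qquad
 \langle Z_v(\cH-E_0)Z_v\rangle=2\Delta\sum_iv_i^2x_i .
\end{equation}
The Edwards--Anderson order parameter is
\begin{equation}
 q_N=\frac1{N^2}\sum_{i,j}\langle\sigma_i^z\sigma_j^z\rangle^2 .
\end{equation}
As $N\to\infty$ with $p/N\to\alpha$, we call the ground state
\emph{paramagnetic} if $\dav{q_N}\to0$ and \emph{ordered} if
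$\liminf\dav{q_N}>0$. Let $\Delta_-$ be the supremum of the fields below which
it is always ordered, and $\Delta_+$ the infimum of the fields above which it
is always paramagnetic. Clearly $\Delta_-\le\Delta_+$. We shall bound
$\Delta_+$ from above and $\Delta_-$ from below, and then turn to retrieval.

Two facts about the patterns are needed. Write $\ep=\sqrt\alpha$,
$\lambda_\pm=(1\pm\ep)^2$, and $A=\Av\xi_i\xi_i^{\rm T}$. Let $\rho$ and
$\rho_A$ be the limiting (Marchenko--Pastur) spectral distributions of $J$ and
$A$. The law $\rho$ has mean $\alpha$, variance $\alpha$ and upper edge
$\lambda_+$. For $\alpha<1$,
\begin{equation}\label{mp}
 \rho=(1-\alpha)\delta_0+\alpha\rho_A,\qquad
 \rho_A(d\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}
                       {2\pi\alpha\lambda}\,d\lambda .
\end{equation}
As $\alpha\to0$, the law of $(\lambda-1)/\ep$ under $\rho_A$ tends to the
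semicircle law $\rho_{\rm sc}$ on $[-2,2]$. The first fact is that
$\dav{\|J\|}$ is bounded and that, in probability, $\|J\|=\|A\|\to\lambda_+$,
the least eigenvalue of $A$ tends to $\lambda_-$ (for $\alpha<1$), and
\begin{equation}\label{rmt}
 \max_{i,j}|f(J)_{ij}-\delta_{ij}\rho(f)|\to0,\qquad
 \max_{\mu,\nu}|f(A)_{\mu\nu}-\delta_{\mu\nu}\rho_A(f)|\to0
\end{equation}
for each continuous $f$, where $\rho(f)=\int f\,d\rho$. These are standard;
Eq.~(\ref{rmt}) is the local law of Ref.~\cite{bekyy} at fixed complex
spectral parameter, extended to $f$ by uniform approximation. From now on,
statements about a sample hold with probability tending to one as
$N\to\infty$. Constants $C$ may depend on auxiliary parameters such as
$\delta$ and $L$ but not on $\alpha$ or $N$. Constants $K$ may depend on
$\alpha$ and $\Delta$ as well.

The second fact is a uniform law of large numbers for small $\alpha$. Let
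$\zeta(t,t')$ satisfy $0\le\zeta\le C\min(\ell^4,\ell^2/\ep)$ and
$|\nabla\zeta|\le C\ell/\ep$, where $\ell^2=t^2+t'^2$. Then
\begin{equation}\label{lln}
 \sup_{|y|,|v|\le L}\bigl|\Av\zeta(\xi_i\cdot y,\xi_i\cdot v)
   -\dav{\zeta(\xi_1\cdot y,\xi_1\cdot v)}\bigr|\le C\ep\log(1/\ep).
\end{equation}
Indeed, $\xi_i\cdot y$ and $\xi_i\cdot v$ are sub-Gaussian, so
$\dav{\zeta^2e^{c\ep\zeta}}\le C$ for a small $c>0$. By Chernoff's bound, a
deviation $d$ at fixed $(y,v)$ has probability at most
$2\exp[-N(c\ep d-C\ep^2)]$. A net of mesh $\ep^2$ has
$\exp[C\ep^2N\log(1/\ep)]$ points. Between the points of the net both averages
move by $O(\ep)$, by the gradient bound and $\|A\|\le4$. This proves
(\ref{lln}). It will be combined with the identity
\begin{equation}\label{four}
 \dav{(\xi_1\cdot y)^2(\xi_1\cdot v)^2}
 =|y|^2|v|^2+2(y\cdot v)^2-2\sum_\mu y_\mu^2v_\mu^2 .
\end{equation}

We begin on the paramagnetic side. As in Refs.~\cite{bb,mw}, we decouple the
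interaction by a Gaussian field and use convexity of its action. The action is
not convex below $\Delta=\lambda_+$. We shall therefore replace it by a convex
minorant, and show that zero-point motion keeps the field where the two agree.

Let $\phi(t)\in\mathbb R^p$ be a trigonometric polynomial of period $\beta$
and degree at most $M$. Let $\|\phi\|$ be its $L^2$ norm over a period, and
$D\phi\propto e^{-\|\phi\|^2/2}d\phi$ the standard Gaussian measure. For
$f\in\mathbb R^N$,
\begin{equation}\label{hs}
 \Tr e^{-\beta(\cH/\Delta-Z_f)}
 =\lim_{M\to\infty}\int D\phi\prod_i\Tr U(h_i+f_i),\qquad
 h_i=\frac{\xi_i\cdot\phi}{\sqrt{N\Delta}},
\end{equation}
where $U(h)$ is the time-ordered exponential of
$\int_0^\beta[\sigma^x+h(t)\sigma^z]dt$. To see this, write the trace as an
integral over spin paths, keep the lowest Fourier modes of $m(t)$ in
$\int|m(t)|^2dt$, and use monotone convergence. The matrix $U(h)$ has positive
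entries and determinant one, so its eigenvalues are $e^{\pm F(h)}$ and
$e^F\le\Tr U\le2e^F$. We take $\beta\to\infty$ at fixed $N$, so $\Tr U$ may be
replaced by $e^F$. The action is then
$S(\phi)=\frac12\|\phi\|^2-\sum_iF(h_i)$.

The single-spin function $F$ is governed by Riccati equations, as in the
stochastic approach to spin dynamics~\cite{ddb}. The right and left Perron
vectors, propagated to time $t$, are proportional to $e^{a(t)\sigma}$ and
$e^{b(t)\sigma}$, where $a$ and $b$ are the periodic solutions of
\begin{equation}
 \dot a=h-\sinh2a,\qquad-\dot b=h-\sinh2b .
\end{equation}
Put $\theta=a+b$, $\eta=a-b$ and
$u=\cosh\theta\cosh\eta-1=\frac12(\cosh2a+\cosh2b)-1$. Then
\begin{equation}\label{eom}
 \dot\theta=-2\cosh\theta\sinh\eta,\qquad
 \dot\eta=2h-2\sinh\theta\cosh\eta .
\end{equation}
First-order perturbation theory gives $\delta F/\delta h(t)=\tanh\theta(t)$.
On the whole time axis, the response of $a(t)$ to $h(s)$ is
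$\exp(-2\int_s^t\cosh2a)$ for $s<t$, and that of $b(t)$ is
$\exp(-2\int_t^s\cosh2b)$ for $s>t$. By (\ref{eom}), $\cosh2a$ and $\cosh2b$
equal $1+u\mp\frac12\frac d{dt}\log\cosh\theta$, respectively. Hence
\begin{equation}
\begin{split}
 F_h''(v,v)&=\int_0^\beta dt\int_{-\infty}^\infty ds\,C_h(t,s)v(t)v(s),\\
 C_h(t,s)&=\sech\theta(t)\sech\theta(s)\,e^{-2|\int_t^s(1+u)|}.
\end{split}
\end{equation}
In particular $0\le C_h\le C_0=e^{-2|t-s|}$, a form of the Ding--Song--Sun
inequality used in Ref.~\cite{mw}. The kernel $C_0$ has integral one and
Fourier transform $\chi_0(\omega)=4/(4+\omega^2)$. Define
$D_h(v)=\|v\|^2-F_h''(v,v)$. Then
\begin{equation}\label{ab}
 D_h(v)\ge\frac12D_0(v)\ge0,\qquad
 \int_0^\beta dt\int ds\,(C_0-C_h)\le3\int_0^\beta u .
\end{equation}
The first bound follows by integrating
$\frac12C_0(v_t^2+v_s^2)-C_hv_tv_s\ge\frac14C_0(v_t-v_s)^2$, which holds for
either sign of $v_tv_s$. The second follows by integrating
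$C_0-C_h\le C_0(u_t+u_s+2|\int_t^su|)$.

We also need to know by how much an arbitrary field reduces the response.
For each $\delta\in(0,1/10)$ there are a constant $b_0>0$ and an even,
compactly supported $C^2$ kernel $k$ with $\int k=1$ such that, with
$\bar h=k*h$,
\begin{equation}\label{key}
 D_h(v)\ge\frac32(1-\delta)\int_0^\beta\min(\bar h^2,b_0)\,v^2\,dt
\end{equation}
for all $\beta$, $h$ and $v$. To prove this, use
$2v_tv_s\le v_t^2\cosh\theta_t/\cosh\theta_s+v_s^2\cosh\theta_s/\cosh\theta_t$
and $\int ds\,(1+u_s)e^{-2|\int_t^s(1+u)|}=1$. They give
$D_h(v)\ge\int d(t)v(t)^2dt$, with
\begin{equation}
 d(t)=\int ds\,(u_s+\tanh^2\theta_s)\,e^{-2|\int_t^s(1+u)|}.
\end{equation}
The function $k_1(s)=(|s|+\frac12)e^{-2|s|}$ satisfies
$k_1-\ddot k_1/4=e^{-2|s|}$. Cutting it off smoothly and normalizing, we get
a kernel $k$ supported in some $[-R,R]$ with
$\int(k-\ddot k/4)^2e^{2|s|}ds\le1+\delta/2$. Let $I=\int_{t-R}^{t+R}u$. Since
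$u\ge\frac12\tanh^2\theta$,
\begin{equation}\label{dd}
 d(t)\ge\frac12e^{-2R}(1-e^{-2I}),\qquad
 d(t)\ge\frac32e^{-2I}\int_{t-R}^{t+R}e^{-2|s-t|}\tanh^2\theta_s\,ds .
\end{equation}
On the other hand, Eq.~(\ref{eom}) gives
\begin{equation}
 h=\Bigl(1-\frac14\frac{d^2}{dt^2}\Bigr)\tanh\theta+u\tanh\theta
   +\frac12\frac d{dt}(\eta-\sech\theta\sinh\eta),
\end{equation}
and $|\eta-\sech\theta\sinh\eta|\le(\cosh\eta-1)+(\cosh\theta-1)\cosh\eta=u$.
Convolve with $k$, integrate by parts, and use the Schwarz inequality with the
second bound in (\ref{dd}). The result is
$|\bar h|\le[\frac23(1+\delta/2)e^{2I}d]^{1/2}+CI$. If $d$ is below a small
constant, the first bound in (\ref{dd}) gives $I\le Cd$, and so
$\frac32(1-\delta)\bar h^2\le d$. This proves (\ref{key}).

We can now construct the convex action $S_*$. With
$v_i=\xi_i\cdot v/\sqrt{N\Delta}$, the Hessian of $S$ is
\begin{equation}\label{hess}
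 S''(v,v)=\int v\cdot(1-A/\Delta)v\,dt+\sum_iD_{h_i}(v_i).
\end{equation}
If $\Delta>\lambda_+$, for any $\alpha$, this is at least $\gamma\|v\|^2$ with
$\gamma=\frac12(1-\lambda_+/\Delta)$, and we take $S_*=S$. The case of interest
is that $\delta$ is fixed, $\alpha$ is sufficiently small, and
\begin{equation}\label{range}
 \lambda_+-\Bigl(\frac32-9\delta\Bigr)n\le\Delta\le\lambda_+,\qquad
 n=(1-\delta)\frac8{3\pi}\ep^{3/2}.
\end{equation}
We then set $g=\frac32(1-\delta)^3$ and
\begin{equation}
 S_*=S-\frac g4N\Delta\int_0^\beta(n-r(t))_+^2\,dt,\qquad
 r(t)=\frac{|\bar\phi(t)|^2}{N\Delta}.
\end{equation}
The gradient of $S_*$ is Lipschitz, so it suffices to bound its Hessian almost
everywhere. Let $y(t)=\bar\phi/\sqrt{N\Delta\max(n,r)}$. Then $|y|\le1$ and
$\min(\bar h_i^2,b_0)\ge n\min((\xi_i\cdot y)^2,\ep^{-1/2})$. Combine
(\ref{key}) and the first bound in (\ref{ab}) with weights $1-\delta$ and
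$\delta$. At each time apply (\ref{lln}) and (\ref{four}) to
$\zeta=\min(t^2,\ep^{-1/2})\min(t'^2,\ep^{-1/2})$, whose truncation changes the
mean by $o(1)$. This gives
\begin{equation}\label{h1}
 \sum_iD_{h_i}(v_i)\ge gn\int\Bigl[(|y|^2-\delta)|v|^2+2(y\cdot v)^2
     -2\max_\mu v_\mu^2\Bigr]dt+\frac\delta4D_0(v).
\end{equation}
The Hessian of $S_*-S$ is
\begin{equation}\label{h2}
 gn\int_{r(t)<n}\bigl[(1-|y|^2)|\bar v|^2-2(y\cdot\bar v)^2\bigr]dt .
\end{equation}
Replacing $\bar v$ by $v$ here costs at most
$\delta n\|v\|^2+Cn\|v-\bar v\|^2$. Since
$|1-\hat k(\omega)|^2\le C(1-\chi_0(\omega))$, the last term is at most
$\frac\delta8D_0(v)$. The sum of (\ref{h1}) and (\ref{h2}) is therefore at least
\begin{equation}
 \Bigl(\frac32-7\delta\Bigr)n\|v\|^2-3n\int\max_\mu v_\mu^2\,dt
 +\frac\delta8D_0(v).
\end{equation}
To remove the middle term, put $\lambda_*=\lambda_++\delta n$. By (\ref{rmt})
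and $\int\rho_A(d\lambda)/(\lambda_+-\lambda)=1/[\ep(1+\ep)]$, every diagonal
entry of $(\lambda_*-A)^{-1}$ is below $1/\ep$. The Schwarz inequality then
gives $v\cdot(\lambda_*-A)v\ge\ep\max_\mu v_\mu^2$, and $\ep/\Delta\ge3n$.
Moreover $1-A/\Delta\ge(\lambda_*-A)/\Delta-(\frac32-8\delta)n$ by
(\ref{range}). Altogether,
\begin{equation}\label{convex}
 S_*''(v,v)\ge\gamma\|v\|^2+\frac\delta8D_0(v),\qquad\gamma=\delta n .
\end{equation}

Next we show that the modification is rarely active. Let
$\langle\cdots\rangle_*$ be the average with weight $e^{-S_*}$, which is even
and invariant under time translations. If $S_*''\ge Q$ for a constant positive
matrix $Q$, the Brascamp--Lieb inequality~\cite{bl} and the
Bakry--\'Emery--Herbst bound~\cite{ledoux} state that
\begin{equation}\label{bl}
 {\rm Var}_*\Phi\le\langle\nabla\Phi\cdot Q^{-1}\nabla\Phi\rangle_*,\qquad
 \log\langle e^{\Phi-\langle\Phi\rangle_*}\rangle_*
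 \le\frac12\sup\nabla\Phi\cdot Q^{-1}\nabla\Phi .
\end{equation}
We take $Q(\omega)=\gamma+\frac\delta8(1-\chi_0(\omega))$ and $\beta$ large.
The function $a_i(t)$ is odd in $\phi$. Its gradient is
$\xi_i/\sqrt{N\Delta}$ times the projection of a periodized response kernel
whose $L^1$ and $L^2$ norms are at most one. Using the $L^1$ norm for
$|\omega|\le1$ and the $L^2$ norm for $|\omega|>1$, we find
$\nabla a_i\cdot Q^{-1}\nabla a_i\le C\alpha\gamma^{-1/2}\le C\ep^{5/4}$. The
same holds for $b_i(t)$. Applying (\ref{bl}) to $\pm2a_i$ and $\pm2b_i$ gives
$\langle u_i(t)\rangle_*\le C\ep^{5/4}$.

Let $\phi_{j\omega}$ be the coordinate along the product of an eigenvector of
$A$, with eigenvalue $\lambda_j$, and a normalized sine or cosine of frequency
$\omega$. Equations (\ref{hess}) and (\ref{h2}) and the second bound in
(\ref{ab}) give
\begin{equation}
 \langle\partial_{j\omega}^2S_*\rangle_*
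 \le1-\lambda_j\chi_0(\omega)/\Delta+C\ep^{5/4}.
\end{equation}
Integration by parts and the Schwarz inequality give the Cram\'er--Rao bound
$\langle\phi_{j\omega}^2\rangle_*\langle\partial_{j\omega}^2S_*\rangle_*\ge1$.
Also $\langle r\rangle_*=(\beta N\Delta)^{-1}\sum_{j,\omega}\hat k(\omega)^2
\langle\phi_{j\omega}^2\rangle_*$. As $M$, $\beta$ and $N$ tend to infinity in
this order, the lower limit of $\langle r\rangle_*$ is thus at least
\begin{equation}
 \frac\alpha\Delta\int\rho_A(d\lambda)\int\frac{d\omega}{2\pi}\,
 \frac{\hat k(\omega)^2}{1-\lambda\chi_0(\omega)/\Delta+C\ep^{5/4}} .
\end{equation}
Substitute $\lambda=1+\ep s$ and $\omega=\ep^{1/2}\nu$. By Fatou's lemma, this
expression divided by $\ep^{3/2}$ is asymptotically at least
\begin{equation}\label{zp}
 \int\rho_{\rm sc}(ds)\int\frac{d\nu}{2\pi}\frac1{2-s+\nu^2/4}
 =\int\frac{\rho_{\rm sc}(ds)}{\sqrt{2-s}}=\frac8{3\pi}.
\end{equation}
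Hence $\langle r\rangle_*\ge n$ for small $\alpha$. Using (\ref{bl}) twice, we
have $\langle r\rangle_*\le C\alpha/\gamma$ and
$\langle(n-r)_+^2\rangle_*\le{\rm Var}_*r\le C\langle r\rangle_*/(\gamma N)$.
Thus $\langle S-S_*\rangle_*\le K\beta$, and by Jensen's inequality
\begin{equation}\label{compare}
 \int e^{-S}d\phi\ge e^{-K\beta}\int e^{-S_*}d\phi ,
\end{equation}
where $K$ is independent of $N$, $\beta$ and $M$.

The absence of order now follows. Since $F''\le1$,
\begin{equation}
 \sum_iF(h_i+f_i)\le\sum_iF(h_i)+\Phi+\frac\beta2|f|^2,\qquad
 \Phi=\sum_if_i\int_0^\beta\tanh\theta_i\,dt .
\end{equation}
The function $\Phi$ is odd and $\|\nabla\Phi\|^2\le\beta|f|^2\|A\|/\Delta$, so
$\langle e^\Phi\rangle_*\le e^{K\beta|f|^2}$. Insert this, $S\ge S_*$ and
(\ref{compare}) into (\ref{hs}), and let $\beta\to\infty$. We find that, for
every $f$, the term $-Z_f$ lowers the ground-state energy of $\cH/\Delta$ by at
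most $K(|f|^2+1)$. Now take $f$ to be a unit vector and $X=Z_f/\sqrt N$, so that
$\|X\|\le1$. By (\ref{comm}) and the flip symmetry, the trial state
$(1+X)\psi$ shows that the energy is lowered by at least
$\sqrt N\langle X^2\rangle-2/N$. Therefore the matrix
$\langle\sigma_i^z\sigma_j^z\rangle$ has norm at most $K\sqrt N$. Its trace is
$N$, so $q_N\le K/\sqrt N$. Since $\delta$ in (\ref{range}) is arbitrary, we
have proved that $\Delta_+\le\lambda_+$ for all $\alpha$, and that
\begin{equation}\label{upper}
 \Delta_+\le1+2\sqrt\alpha-\frac4\pi\alpha^{3/4}+o(\alpha^{3/4}).
\end{equation}

We turn to the ordered side, where $\alpha$ is at first arbitrary. Suppose that
$\dav{q_N}\to0$ along a subsequence. We shall see that this forces $\Delta$ to
be large. The first step is a cavity argument which bounds the local
susceptibility by one, in analogy with the classical condition
$(1-q)/T<1$~\cite{ags}. Let $\sE$ be the expectation for the stationary
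imaginary-time spin process of the ground state, and put
\begin{equation}
 I_i=\int_0^L\sigma_i(s)\,ds,\qquad\chi_L=\frac{\sE|I|^2}{NL}.
\end{equation}
Add an independent pattern $\xi'\in\{\pm1\}^N$. This adds $-X^2/2$ to $\cH$,
with $X=Z_{\xi'}/\sqrt N$, and lowers the ground-state energy by some
$\Gamma\ge0$. By the variational principle, $\Gamma$ is at most the expectation
of $X^2/2$ in the new ground state. The $p+1$ patterns are exchangeable and
$|m|^2\le\|J\|$, so $\dav\Gamma\le K$. On the other hand,
$-X^2/2\le-tX+t^2/2$ for any real $t$, whence
\begin{equation}
 \Gamma\ge\frac1L\log\Xi-\frac{t^2}2,\qquad
 \Xi=\langle e^{-L(\cH-E_0-tX)}\rangle=\sE e^{t\xi'\cdot I/\sqrt N}.
\end{equation}
Fix $t$ and $L$, and average over $\xi'$ using $\log\cosh y=y^2/2+O(y^4)$. The
mean of $\Xi$ is $\sE e^{t^2|I|^2/2N}+O(1/N)\ge e^{t^2L\chi_L/2}-O(1/N)$. Its
variance is
\begin{equation}
 \sE\bigl[e^{t^2(|I|^2+|I'|^2)/2N}(e^{t^2I\cdot I'/N}-1)\bigr]+O(1/N),
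\end{equation}
where $I'$ is an independent copy of $I$. As matrices,
$\sE I_iI_j\le L^2\langle\sigma_i^z\sigma_j^z\rangle$, so
$\sE(I\cdot I')^2\le L^4N^2q_N$ and the variance tends to zero in probability.
Thus $\Gamma\ge t^2(\chi_L-1)/2-(\log2)/L$ with probability tending to one.
Since $t$ is arbitrary and $\dav\Gamma\le K$, we conclude that
$(\chi_L-1)_+\to0$ in probability.

We may therefore select a sequence of samples along which (\ref{rmt}) holds,
$\|J\|\to\lambda_+$, $\limsup\chi_L\le1$ for all integers $L$, and the limits
\begin{equation}
 x=\lim\Av x_i,\qquad
 \nu_\kappa(f)=\lim\frac1N\sum_{i,j}f(J)_{ij}
 \langle\sigma_i^\kappa\sigma_j^\kappa\rangle\quad(\kappa=y,z)
\end{equation}
exist. Here $\nu_y$ and $\nu_z$ are probability measures on $[0,\lambda_+]$. We
write $w=\nu_z(\lambda)=\lim\langle|m|^2\rangle$. These quantities are
constrained by moment inequalities of the Falk--Bruch and uncertainty
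type~\cite{fb,ps}; see Refs.~\cite{lmrw,hastings} for their use in
transverse-field models.

First, $\chi_L=\Av\langle\sigma_i^zG_L(\cH-E_0)\sigma_i^z\rangle$, where
$G_L(E)=L^{-1}\int_0^L\!\int_0^Le^{-E|t-s|}dt\,ds$. The inequality
$\tanh(EL/2)\le EL/2$ is equivalent to $1/G_L(E)\le E/2+1/L$. Apply the Schwarz
inequality with weight $G_L$ to
$\Av\langle\sigma_i^z(f(J)\sigma^z)_i\rangle$, and use (\ref{comm}) and
(\ref{rmt}). This gives $\nu_z(f)^2\le\Delta x\rho(f^2)+\nu_z(f^2)/L$. Letting
$L\to\infty$, we see that $\nu_z$ has a density $z(\lambda)$ with respect to
$\rho$, and that
\begin{equation}\label{zz}
 1\le\rho(z^2)\le\Delta x .
\end{equation}

Second, evaluation of the double commutator gives
\begin{equation}\label{double}
 \frac12\langle Y_v(\cH-E_0)Y_v\rangle
 =\sum_iv_i^2\Bigl(\Delta x_i+\sum_jJ_{ij}\langle\sigma_i^z\sigma_j^z\rangle
  \Bigr)-\sum_{i,j}J_{ij}v_iv_j\langle\sigma_i^x\sigma_j^x\rangle .
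\end{equation}
Since $J\ge0$, we have
$\sum_{ij}J_{ij}v_iv_j\langle(\sigma_i^x-x)(\sigma_j^x-x)\rangle\ge0$. So the
right side can only increase if $\langle\sigma_i^x\sigma_j^x\rangle$ is
replaced by $x(x_i+x_j)-x^2$. Take $f\ge0$ and average over the $N$ rows $v$ of
$f(J)^{1/2}$. By (\ref{rmt}), the average of (\ref{double}) is asymptotically
at most $\rho(fB)$, where
\begin{equation}
 B(\lambda)=\Delta x+w-x^2\lambda .
\end{equation}
As (\ref{double}) is nonnegative, $B(\lambda_+)\ge0$, and hence
$B(\lambda)\ge x^2(\lambda_+-\lambda)$.

Third, Eq.~(\ref{comm}) and the Schwarz inequality give
\begin{equation}
 4\Delta^2\langle Y_v^2\rangle^2\le
 \langle Y_v(\cH-E_0)Y_v\rangle\langle Z_v(\cH-E_0)Z_v\rangle,\qquad
 \Bigl(\sum_iv_i^2x_i\Bigr)^2\le\langle Y_v^2\rangle\langle Z_v^2\rangle .
\end{equation}
Averaging their square roots over the same rows, we get
$\Delta\nu_y(f)^2\le x\rho(f)\rho(fB)$ and $x^2\rho(f)^2\le\nu_y(f)\nu_z(f)$.
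These extend to indicator functions of intervals. It follows that $\nu_y$ has a
density bounded by $y_0=(xB/\Delta)^{1/2}$, so that $\rho(y_0)\ge1$, and that
$z\ge z_0\equiv x^2/y_0$ almost everywhere. Now
$\rho(Bz_0)=\Delta x\rho(y_0)\ge\Delta x$, whereas $\rho(Bz)=\Delta x+w-x^2w$.
Therefore
\begin{equation}\label{excess}
 \rho\bigl(B(z-z_0)\bigr)\le(1-x^2)w,\qquad
 z_0(\lambda)\le\Bigl(\frac\Delta{\lambda_+-\lambda}\Bigr)^{1/2}.
\end{equation}

Let us put $e=w-\alpha$ and $\varkappa=\Delta(1-x)\ge0$. Then
\begin{equation}\label{three}
 2\varkappa\le e,\qquad e^2\le\alpha(\Delta-1-\varkappa),\qquad
 1+2\ep\le\Delta+e+(2\lambda_+/\Delta-1)\varkappa .
\end{equation}
The first inequality compares $E_0/N\to-w/2-\Delta x$ with the energy
$-\alpha/2-\Delta$ of the state polarized along the field. The second is the
Schwarz inequality for $e=\rho((\lambda-\alpha)(z-1))$ together with
(\ref{zz}). The third is $B(\lambda_+)\ge0$ with $x^2\ge2x-1$.

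These inequalities fail for $\Delta$ below or close to one, so $\Delta_->1$ at
every load. They also exclude the line of Ref.~\cite{nn1} in an explicit range.
Suppose that $\ep\le0.38$ and $\Delta\le1+\ep$. Then
$\varkappa\le\ep^{3/2}/2<1/(2\lambda_+)$, so (\ref{three}) remains true when
$\Delta$ is raised to $1+\ep$ at fixed $e$ and $\varkappa$. The third inequality
becomes $\varkappa\ge(\ep-e)/(1+2\ep)$. The first two then give
$e\ge2\ep/(3+2\ep)$ and $1+2\ep\le\ep^2(2\ep^2/e^2+1/e)$. Eliminating $e$ gives
$\ep(1+\ep)(3+2\ep)\ge2$, which is false. Since (\ref{three}) defines a closed
set,
\begin{equation}\label{finite}
 \Delta_->1+\sqrt\alpha\qquad\text{for all }0<\alpha\le0.14 .
\end{equation}

Finally let $\alpha$ be small and $\Delta\le\lambda_+$. By (\ref{three}),
$\Delta-1=O(\ep)$, and $w$ and $1-x$ are $O(\ep^{3/2})$. The window
$W=\{\lambda>\lambda_+-\ep^{9/7}\}$ has $\rho(W)=O(\ep^{17/7})$ by (\ref{mp}).
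Equation (\ref{zz}) then gives
$\nu_z(W)\le\rho(W)+[\rho(W)(\Delta-1)]^{1/2}=O(\ep^{12/7})$. Outside $W$ we
have $B\ge x^2\ep^{9/7}$, so by (\ref{excess}) the mass of $z-z_0$ there is
$O(\ep^{3-9/7})=O(\ep^{12/7})$. Consequently
\begin{equation}
 e\le w\le\frac{\sqrt\Delta}{2\pi}\int_{\lambda_-}^{\lambda_+}
 \sqrt{\lambda-\lambda_-}\,d\lambda+O(\ep^{12/7})
 =\frac8{3\pi}\ep^{3/2}+O(\ep^{12/7}).
\end{equation}
The first and third inequalities in (\ref{three}) give
$\Delta\ge1+2\ep-[\frac32+O(\ep)]e$. Thus
$\Delta_-\ge1+2\sqrt\alpha-(4/\pi)\alpha^{3/4}-O(\alpha^{6/7})$. This matches
(\ref{upper}), and we arrive at our first result:
\begin{equation}\label{main}
 \Delta_\pm=1+2\sqrt\alpha-\frac4\pi\,\alpha^{3/4}+o(\alpha^{3/4})
 \qquad(\alpha\to0).
\end{equation}

The retrieval boundaries can be obtained to leading order from mean-field
theory, once its error is controlled. Let $\Delta=1-\tau\ep$ with $\tau>-2$
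fixed. Below, $o(1)$ refers to convergence in probability as $N\to\infty$ and
then $\alpha\to0$. For $a\ge0$, let ${\cal E}(a,\delta)$ be the least energy per
spin among wave functions supported on the configurations with
\begin{equation}\label{sector}
 |m_1^2-a\ep|\le\delta\ep,\qquad m_\mu^2\le\delta\ep\quad(\mu\ge2).
\end{equation}
This is the single-retrieval sector with a prescribed overlap. We compare it
with the mean-field energy
\begin{equation}\label{V}
 V_\Delta(c)=\frac{|c|^2}2-\Av\sqrt{\Delta^2+(\xi_i\cdot c)^2}
 =-\Delta+\frac12c\cdot\Bigl(1-\frac A\Delta\Bigr)c+\Av R(\xi_i\cdot c),
\end{equation}
where $R(h)=(\sqrt{\Delta^2+h^2}-\Delta)^2/2\Delta$. Write $c=\sqrt\ep\,y$,
$r=|y|^2$ and $\hat A=(A-1)/\ep$. Equations (\ref{lln}) and (\ref{four}), with
$\zeta=R(\sqrt\ep\,t)/\ep^2$, give uniformly for $|y|\le L$
\begin{equation}\label{land}
 \frac{V_\Delta+\Delta}\alpha=-{\cal F}(y)+o(1),\qquad
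 {\cal F}(y)=\frac{\tau r}2+\frac{y\cdot\hat Ay}2-\frac{3r^2}8
 +\frac14\sum_\mu y_\mu^4 .
\end{equation}
On $|y|=L$ we have $-{\cal F}\ge L^4/8-(|\tau|+3)L^2/2$, which is as large as we
please. Since $R(h)/h^2$ increases with $|h|$, $V_\Delta+\Delta$ is still larger
outside this sphere. Only bounded $y$ therefore matter.

A lower bound on the energy follows by localizing $m$. Let $P$ be the centered
Gaussian density on $\mathbb R^p$ with covariance $1/N$. For any normalized
state $\varphi$ put $\varphi_c=P(c-m)^{1/2}\varphi$. A spin flip moves $m$ by a
distance $2\sqrt p/N$, so
$\int dc\,\langle\varphi_c|\sigma_i^x|\varphi_c\rangle
=e^{-\alpha/2}\langle\varphi|\sigma_i^x|\varphi\rangle$. Now use
$-|m|^2=|c|^2-2c\cdot m-|m-c|^2$, and bound the Hamiltonian of independent spins
at each $c$ by its ground-state energy. With $\Delta'=\Delta e^{\alpha/2}$,
\begin{equation}\label{low}
 \frac1N\langle\varphi|\cH|\varphi\rangle\ge
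 \int dc\,\|\varphi_c\|^2V_{\Delta'}(c)-\frac\alpha2 .
\end{equation}
Here $c$ is distributed as $m$ plus Gaussian noise whose largest component
tends to zero. Equation (\ref{land}) holds also for $\Delta'$, so
$V_{\Delta'}-\alpha/2=-\Delta-\alpha-\alpha[{\cal F}+o(1)]$.

Product states miss this bound by $\alpha/2$, so a correlated trial state is
needed. Given $c=\sqrt\ep\,y$ with $y$ bounded, define $|\theta_i|<\pi/2$ by
$\tan\theta_i=\xi_i\cdot c/\Delta$. Put $m^0=\Av\xi_i\sin\theta_i$ and
$\kappa=\Av\cos\theta_i$. Then $\kappa=1-O(\ep)$, $|m^0|^2=O(\ep)$ and
$-|m^0|^2/2-\Delta\kappa\le V_\Delta(c)$. Also $|m^0-c|=O(\ep)$, because
$(\tan\theta_i-\sin\theta_i)^2\le2R(\xi_i\cdot c)/\Delta$ and
$\Av R=O(\alpha)$. Let $g\in\mathbb R^p$ be centered Gaussian with covariance
$\ep^{-1/2}/N$, so that $\xi_i\cdot g$ has variance $v=\ep^{3/2}$. Given $g$,
draw the spins independently with means $s_i=\sin(\theta_i+\xi_i\cdot g)$. Let
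$\varphi^2$ be the resulting law of the spins, and let $\sE$ now denote the
joint expectation.

If $\bar s_i$ is the mean of $s_i$ given all spins but the $i$th, then
$\langle\varphi|\sigma_i^x|\varphi\rangle=\sE\sqrt{1-\bar s_i^2}$. Concavity of
$\sqrt{1-s^2}+s^2/2$ gives
\begin{equation}
 \langle\varphi|\sigma_i^x|\varphi\rangle\ge
 e^{-v/2}\cos\theta_i+\frac12\sE(s_i-\bar s_i)^2 .
\end{equation}
We bound the last term by the argument of van Trees~\cite{vt}. Let $\Sigma$ be
the derivative in the direction $g\parallel\xi_i$, that is $\xi_i\cdot\nabla_g$,
of the logarithm of the joint density of $g$ and the other spins. Each spin has
Fisher information one about its angle, so
$\sE\Sigma^2=pN\ep^{1/2}+\sum_{j\ne i}(\xi_i\cdot\xi_j)^2\le pN(\ep^{1/2}+\|A\|)$.
Integration by parts gives $\sE(s_i-\bar s_i)\Sigma=-pe^{-v/2}\cos\theta_i$.
Hence $\sE(s_i-\bar s_i)^2\ge\alpha e^{-v}\cos^2\theta_i/(\ep^{1/2}+\|A\|)$.

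Next, $m_\mu$ has mean $e^{-v/2}m_\mu^0$. The variance of its conditional mean
given $g$ is at least that of its projection on $g_\mu$, namely
$\ep^{-1/2}e^{-v}\kappa^2/N$. Its conditional variance is on average at least
$e^{-v}\kappa^2/N$, by Jensen's inequality. Thus
$\sE|m|^2\ge e^{-v}[|m^0|^2+(v+\alpha)\kappa^2]$. In the sum of the two parts of
the energy the terms $\pm v/2$ cancel, leaving
\begin{equation}\label{up}
 \frac1N\langle\varphi|\cH|\varphi\rangle\le V_\Delta(c)-\alpha+O(\alpha^{5/4}).
\end{equation}
The conditional mean of $m_\mu$ is $\|A\|^{1/2}$-Lipschitz in $g$. By Gaussian
concentration and Hoeffding's inequality,
$\max_\mu|m_\mu-e^{-v/2}m_\mu^0|$ exceeds any fixed number only with
exponentially small probability. Since $\|\cH\|=O(N)$, we may cut $\varphi$ off
on this event at a cost that vanishes as $N\to\infty$.

It remains to maximize ${\cal F}$. For $0<s<1$ let $G=(s+1/s-\hat A)^{-1}$. By
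(\ref{rmt}) and the semicircle law, $G_{\mu\nu}=s\delta_{\mu\nu}+o(1)$
uniformly, and $(G^2)_{11}=s^2/(1-s^2)+o(1)$. Let $y'$ be the restriction of $y$
to a set of boundedly many indices, and $b=|y'|^2$. The inequality
$b^2\le(y'\cdot Gy')(y\cdot G^{-1}y)$ gives $y\cdot\hat Ay\le sr+(r-b)/s+o(1)$.
Optimizing over a fine finite grid of $s$, we obtain
\begin{equation}\label{quad}
 y\cdot\hat Ay\le2\sqrt{r(r-b)}+o(1).
\end{equation}
Conversely, for $0<a<r$ take $s=\sqrt{1-a/r}$ and $y_\mu=\sqrt a\,G_{\mu1}/s$.
Then $y_1^2\to a$, $\max_{\mu\ge2}|y_\mu|\to0$ and $|y|^2\to r$, and
(\ref{quad}) is attained with $b=a$. This leads to the continuous function
\begin{equation}\label{psi}
 \Psi(a)=\max_{r\ge a}\Bigl[\frac{\tau r}2+\sqrt{r(r-a)}-\frac{3r^2}8
 +\frac{a^2}4\Bigr].
\end{equation}
In the sector (\ref{sector}), apply (\ref{quad}) to the first index and use
$\sum_{\mu\ge2}y_\mu^4\le2\delta L^2$. Without a constraint, apply it to the
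largest component together with all those having $y_\mu^2>\delta$. This gives
\begin{equation}\label{free}
 {\cal F}(y)\le\Psi(b)-\frac b4\Bigl(b-\max_\mu y_\mu^2\Bigr)
 +\frac{\delta L^2}4+o(1).
\end{equation}
The bounds (\ref{low}) and (\ref{up}) therefore match, the case $a=0$ following
by continuity. Our second result is that, with $\delta\to0$ taken last,
\begin{equation}\label{main2}
 {\cal E}(a,\delta)=-\Delta-\alpha-\alpha[\Psi(a)+o(1)],\qquad
 \frac{E_0}N=-\Delta-\alpha-\alpha\Bigl[\max_a\Psi(a)+o(1)\Bigr].
\end{equation}
Moreover, applying (\ref{low}) and (\ref{free}) to $\psi$ shows that the
ground-state distribution of $\max_\mu m_\mu^2/\sqrt\alpha$ concentrates on the
maximizers of $\Psi$.

The phase boundaries are read off from (\ref{psi}). We have
$\Psi(0)=(\tau+2)^2/6$. For $a>0$ the bracket is concave in $r$, and its
maximum is at $r=\frac23(\tau+s+1/s)$, where $a=r(1-s^2)$ decreases from
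$\infty$ to $0$ as $s$ runs over $(0,1)$. The derivative
$\Psi'(a)=(a-1/s)/2$ has the sign of
\begin{equation}
 \tau-\tau(s),\qquad\tau(s)=\frac{1+2s^4}{2s(1-s^2)} .
\end{equation}
The function $\tau(s)$ diverges at both ends and has a single minimum, at the
root $s\simeq0.4828$ of $2s^6-6s^4-3s^2+1=0$. The minimum value is
$\tau_{\rm II}\simeq1.497$. For $\tau<\tau_{\rm II}$ the limiting energy
increases strictly with the overlap. For $\tau>\tau_{\rm II}$ it has exactly one
local minimum at nonzero overlap, at $a=1/s$, where $s$ is the smaller root of
$\tau(s)=\tau$. This is the retrieval state, and it is separated from $a=0$ by a
barrier of order $\alpha N$. At this point
\begin{equation}
 \Psi(1/s)=\frac{1+4s^2-2s^4}{8s^2(1-s^2)^2}.
\end{equation}
The difference $\Psi(1/s)-\Psi(0)$ increases with $\tau$, at the rate
$(s+1/s-2)/3$. After removal of a factor $(1-s)^2$, it vanishes when
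\begin{equation}
 2s^6-4s^5-2s^4+8s^3+7s^2+2s-1=0 .
\end{equation}
The only root in $(0,1/2)$ is $s\simeq0.24237$, which gives
$\tau_{\rm I}\simeq2.207$. To leading order, the R-II and R-I phases thus begin
at
\begin{equation}\label{lines}
 \Delta=1-\tau_{\rm II}\sqrt\alpha\simeq1-1.497\sqrt\alpha,\qquad
 \Delta=1-\tau_{\rm I}\sqrt\alpha\simeq1-2.207\sqrt\alpha .
\end{equation}
The latter transition is of first order: the largest squared overlap in the
ground state jumps from $o(\sqrt\alpha)$ to about $4.13\sqrt\alpha$.

The following interpretation is not needed for the proofs. In the static free
energy of Ref.~\cite{nn1}, the difference of the two parameters called $t$ and
$r$ there is of order $T$. It is multiplied by $1/T$, however, and so leaves a
finite self-coupling of each spin at $T=0$. This term is absent from the
zero-temperature equations of state of that work. The correct leading behavior
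is that of the energy (\ref{V}), which describes a deterministic network of
graded-response neurons. Such networks were analyzed by spectral and replica
methods in Refs.~\cite{mww,sf,kbh}, where the threshold $1+2\sqrt\alpha$ is
familiar. The term $\alpha^{3/4}$ in (\ref{main}) has no counterpart in that
theory. It arises from the $p$ soft modes of frequency $\alpha^{1/4}$, whose
zero-point motion (\ref{zp}) stiffens the paramagnet, much as in the quantum
rotor glass~\cite{ysr}. It involves a whole band of frequencies, whereas the
static approximation retains only the zero mode.

To summarize, we have located the three ground-state phase boundaries of the
Hopfield model in a transverse field near $\alpha=0$, without assuming replica
symmetry or neglecting the imaginary-time dependence. They are given by
(\ref{main}) and (\ref{lines}). We have also shown that
$1<\Delta_-\le\Delta_+\le(1+\sqrt\alpha)^2$ at every load, and that the line
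$1+\sqrt\alpha$ lies strictly inside the ordered phase for $\alpha\le0.14$.
We have not proved that $\Delta_-=\Delta_+$ exactly. The R-II line refers to the
energy profile at order $\alpha N$, and neither the lifetime of a memory nor
the de Almeida--Thouless line has been treated.

The phases appear in the same order as in the classical model, as
Refs.~\cite{nn1,nn2} proposed, but the quantitative coincidence does not hold.
At small load the ordered phase extends twice as far beyond $\Delta=1$ as it
does beyond $T=1$, and the memories survive quantum noise better than the
replica theory~\cite{ags} predicts for thermal noise. The convex minorant and
the moment inequalities rely mainly on spectral and fourth-moment information
about the couplings, and may be useful for other quantum spin systems with many
soft modes.

\begin{table}[h]
\caption{Phase boundaries near $\alpha=0$. The second and third columns are
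replica predictions, and the last column is proved here.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Onset of & Classical $T$~\cite{ags} & $\Delta$ of Ref.~\cite{nn1} &
$\Delta$, present work\\ \hline
SG order & $1+\sqrt\alpha$ & $1+\sqrt\alpha$ &
$1+2\sqrt\alpha-(4/\pi)\alpha^{3/4}$\\
R-II & $1-1.95\sqrt\alpha$ & $1-1.95\sqrt\alpha$ & $1-1.497\sqrt\alpha$\\
R-I & $1-2.6\sqrt\alpha$ & $1-2.0625\sqrt\alpha$ & $1-2.207\sqrt\alpha$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
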